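\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\rb}{\overline{r}}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\Peps}{\mathcal{P}_\epsilon}
\newcommand{\Rx}{\mathcal{R}}
\newcommand{\Fx}{\mathcal{F}}
\newcommand{\Kx}{\mathcal{K}}
\newcommand{\Nx}{\mathcal{N}}
\newcommand{\boi}[2]{{]#1,#2[}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Steady and self-similar inviscid flow\\ of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

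\begin{document}
\maketitle

\begin{abstract}
We classify all steady and self-similar entropy solutions of the 2-d isentropic Euler equations when the pressure is strictly convex in the specific volume. The solutions are not assumed small or even bounded, and may contain vacuum or gas at rest. They turn out to be $\BV$, and the total variation of the pressure is exactly twice its oscillation; the results on pressure and velocity extend to the full Euler equations. For a general pressure law, all bounded isentropic solutions away from vacuum are $\BV$ if and only if the pressure is convex or concave in the specific volume. For small solutions of strictly hyperbolic systems with one entropy inequality, we find the exact condition for $\BV$ regularity and for uniqueness in the Riemann problem.
\end{abstract}

\section{Introduction}

This article is about solutions of systems of conservation laws
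\begin{equation}
U_t+f^x(U)_x+f^y(U)_y=0 \label{eq:claw}
\end{equation}
that depend only on the polar angle $\theta$ of $(x,y)$. The main example is the isentropic Euler system
\[
\rho_t+\dv(\rho\vec v)=0,\qquad (\rho\vec v)_t+\dv(\rho\vec v\otimes\vec v)+\nabla p=0,
\]
where we regard the pressure $p$ as a function of the specific volume $\tau=1/\rho$.

Such flows model the points where several waves meet, as in regular and Mach reflection. Patterns made of finitely many waves have a long history \cite{cf,glimm-etal,hm}. Elling and Roberts \cite{er} set the goal of classifying all of these flows, and treated those that are $L^\infty$-close to a constant supersonic state. They proved that an entropy solution of this kind is $\BV$ and is constant outside six narrow sectors. Each acoustic sector on the downstream side holds at most one wave, while those upstream may hold infinitely many. Their proof covers strictly hyperbolic systems whose fields are genuinely nonlinear or linearly degenerate. It also gives uniqueness of small $L^\infty$ solutions of the Riemann problem, extending a theorem of Heibig \cite{heibig}. In \cite{er2} they allow eigenvalues of constant multiplicity, under the same alternative on the fields and again for small solutions.

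The closest result for large solutions is due to Roberts \cite{roberts}. For the full Euler equations of a polytropic gas he proves that bounded entropy solutions are $\BV$ if density, internal energy and speed stay away from zero, and he restricts the number and arrangement of the waves. The condition on the speed excludes wedges of gas at rest, such as the one in the example \cite{elling} that motivated \cite{er}. For general systems without genuine nonlinearity, Plohr, Schecter and Marchesin \cite{psm}, building on work of Dafermos \cite{dafermos}, show that a bounded self-similar weak solution is $\BV$ if it has finitely many discontinuities. They impose no admissibility condition, and they report an example in which undercompressive shocks accumulate. It is also well known that one entropy inequality does not select a unique Riemann solution near a nondegenerate inflection \cite{lefloch}.

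Our main tool for large flows is a change of variables. Let $\mu$ be the square of the mass flux through a ray. With $\mu$ in place of $\theta$, the isentropic Euler equations and their entropy inequality become exactly the self-similar form of the \emph{scalar} conservation law with flux $-p(\tau)$ and entropy $\tau^2/2$. This is a two-dimensional counterpart of the way the graph of $p$ governs the Riemann problem in Lagrangian coordinates \cite{wendroff}. For small solutions of general systems a Lyapunov--Schmidt reduction plays the same role. From \cite{er} we take the choice of versions, the variable $V=f^x(U)$ and the resonance set.

The results are as follows. Let $p$ be a strictly convex decreasing function of $\tau$ with range $\boi0\infty$, for example $p=\rho^\gamma$ with $\gamma>0$. Then \emph{every} steady and self-similar entropy solution with integrable fluxes is bounded and $\BV$, and on the unit circle
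\[
\TV\rho=2\osc\rho,\qquad \TV v^x\le 11\osc v^x,\qquad \TV v^y\le 11\osc v^y .
\]
The constant $2$ is the least possible for a nonconstant function on a circle. The moving gas fills at most three wedges, each with at most one outgoing wave (Theorem \ref{th:global}), and we give formulas for all solutions (Theorem \ref{th:class}). The statements about wedges, pressure and velocity also hold for the full Euler equations with a general Bethe--Weyl equation of state.

Convexity cannot simply be dropped. Bounded isentropic solutions away from vacuum are all $\BV$ if and only if $p$ is convex or concave in $\tau$ (Theorem \ref{th:iff}). For small solutions of general systems, the right hypothesis is that each eigenvalue be \emph{monotone} along each integral curve of its eigenvector. This is sufficient and necessary, both for $\BV$ regularity and for uniqueness in the Riemann problem (Theorems \ref{th:mono}, \ref{th:osc} and \ref{th:riemann}).

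\section{Steady and self-similar solutions}

Let $\vec t=(\cos\theta,\sin\theta)$ and $\vec n=(-\sin\theta,\cos\theta)$, and let $\vec G=\vec G(\theta)$ be a vector field that is integrable on the unit circle. For a test function $\Phi$ on $\R^2$ put $\zeta(\theta)=\int_0^\infty\Phi(r\vec t)\,dr$. Integration by parts in $r$ gives
\[
\int_{\R^2}\vec G\cdot\nabla\Phi=\int_0^{2\pi}\big(\vec G\cdot\vec n\,\zeta'-\vec G\cdot\vec t\,\zeta\big)\,d\theta .
\]
Every smooth $\zeta\ge0$ comes from some $\Phi\ge 0$ supported away from the origin. Hence the origin imposes no condition, and in the sense of distributions
\begin{equation}
\dv\vec G\le0\quad\Longleftrightarrow\quad(\vec G\cdot\vec n)'+\vec G\cdot\vec t\le0. \label{eq:polar}
\end{equation}
In the halfplane $\pm x>0$, with $\xi=y/x$, this reads $\pm\big((G^y-\xi G^x)_\xi+G^x\big)\le0$.

For a general system \eqref{eq:claw} with $m$ equations and smooth $\vec f=(f^x,f^y)$, we fix one smooth entropy-flux pair $(\eta,\vec\psi)$ with $\eta_{UU}$ positive definite. We call $U(\theta)$ an \emph{entropy solution} if $\dv\vec f(U)=0$ and $\dv\vec\psi(U)\le0$. For isentropic Euler, $\eta$ is the energy.

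$\TV$ is the essential total variation and $\osc$ the diameter of the essential range. We use the chain rule for $V\in\BV$ and $\Phi\in C^1$: the diffuse (non-atomic) part of $D\Phi(V)$ is $\Phi_V(V)$ times the diffuse part of $DV$ \cite[Theorem 3.96]{afp}.

\section{Profiles}\label{sec:profiles}

The two lemmas of this section serve for both small and large solutions. Let $\Kx\subset\R^m$ be compact and $I$ a compact interval. Let $f,a$ be $C^1$ maps from a neighbourhood of $\Kx$ to $\R^m$, and put $F(V,\xi)=f(V)-\xi a(V)$. Let $\lambda(V)$ and $Q(V,\xi)$ be continuous scalar functions. Assume that $F_V$ is regular at all points of $\Kx\times I$ with $\lambda(V)\ne\xi$.

\subsection{Versions}

\begin{definition}
A \emph{profile} is a measurable $V:I\to\Kx$ with $F(V,\xi)_\xi+a(V)=0$ in the sense of distributions. It is \emph{backward} if $Q(V(\xi),\xi)$ is a.e.\ the sum of a Lipschitz function and a nondecreasing function. It is \emph{forward} if the same holds with a nonincreasing function.
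\end{definition}

For a profile there is a Lipschitz function $W$ with
\begin{equation}
F(V(\xi),\xi)=W(\xi),\qquad W_\xi=-a(V)\qquad\text{a.e.} \label{eq:W}
\end{equation}
Take a set of full measure in the interior of $I$ on which the first identity and the monotonicity hold, and on which $V$ lies in its essential range. At every other point redefine $V$ as a limit of its values along some sequence in that set. The identity and the monotonicity then hold everywhere. We always use such a version.

\subsection{Fibres}

A \emph{fibre} is a set $\{V\in\Kx:F(V,\xi)=W\}$ with $\xi\in I$ and $W\in\R^m$. We will verify the following property in each application.
\begin{itemize}
\item[(F)] Either $\lambda=\xi$ on the whole fibre (a \emph{resonant} fibre), or the fibre has at most two points and $\lambda\neq\xi$ at each. In the second case, if there are two points, then $\lambda>\xi$ at one, $\lambda<\xi$ at the other, and $Q$ is strictly larger at the former.
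\end{itemize}
For a given profile let $\Fx(\xi)$ be the fibre of $(\xi,W(\xi))$, and let
\[
\Rx=\{\xi\in I:\lambda(V(\xi))=\xi\}.
\]

\begin{lemma}\label{lem:struct}
Assume (F), and let $V$ be a forward or backward profile.
\begin{enumerate}
\item[(a)] $\Rx$ is closed, and every limit point of $V$ at $\xi$ lies in $\Fx(\xi)$.
\item[(b)] On each component of $I\setminus\Rx$, $V$ is constant except for at most one jump, called a \emph{shock}. As $\xi$ increases through a shock, $\lambda(V)-\xi$ changes from negative to positive in the backward case, and from positive to negative in the forward case.
\item[(c)] If $V$ is forward and $\Rx\ne\emptyset$, then $\Rx$ is a point or an interval, and there is no shock.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The second claim follows from continuity of $W$. If $\xi$ is a limit of points of $\Rx$, then $\Fx(\xi)$ therefore contains a state with $\lambda=\xi$. By (F) it is resonant, so $\xi\in\Rx$.

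(b) Let $\xi_0\notin\Rx$. The function $Q(V(\xi),\xi)$ has one-sided limits at $\xi_0$, and its value at $\xi_0$ lies between them. Since $Q$ separates the points of $\Fx(\xi_0)$, $V$ has one-sided limits and $V(\xi_0)$ is one of them. $F_V$ is regular at both limits. So on a short open interval on either side of $\xi_0$, $V$ is a $C^1$ function of $(\xi,W(\xi))$ and hence Lipschitz. There \eqref{eq:W} gives $F_VV_\xi=0$, so $V$ is constant.

Thus the jumps in a component are isolated, and $\lambda(V)-\xi$ keeps its sign between them. By (F) every jump changes this sign in the stated direction, so there is at most one.

(c) By (a), a component with left endpoint $\xi_1\in\Rx$ begins with a constant state for which $\lambda=\xi_1<\xi$. No forward shock can follow this state, and by (a) the component cannot end at a point of $\Rx$. Components with right endpoint in $\Rx$ are symmetric.
\end{proof}

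\subsection{Variation}

\begin{lemma}\label{lem:var}
In the setting of Lemma \ref{lem:struct}, let $u:\Kx\to\R$ be continuous and suppose that
\begin{itemize}
\item[(O)] $u(V_1)<u(V_2)$ whenever $\xi_1<\xi_2$ are in $\Rx$, $V_1\in\Fx(\xi_1)$ and $V_2\in\Fx(\xi_2)$.
\end{itemize}
Then $\TV u(V)\le9\osc u(V)$.
\end{lemma}

\begin{proof}
If $\Rx=\emptyset$, there is at most one jump. Otherwise let $J=[\min\Rx,\max\Rx]$. A component $\boi{\xi_1}{\xi_2}$ of $J\setminus\Rx$ begins with a constant state in $\Fx(\xi_1)$ and ends with one in $\Fx(\xi_2)$, and these are its only two states. Hence there is a nondecreasing map $\pi:J\to\Rx$, equal to the identity on $\Rx$, with $V(\xi)\in\Fx(\pi(\xi))$.

For $\xi_0\in\Rx$, the restriction of $V$ to the interval $\pi^{-1}(\xi_0)$ is constant on each side of $\xi_0$. The variation of $u(V)$ there is at most twice its oscillation there. By (O), these oscillations have sum at most $\osc u(V)$, and $u(V)$ can decrease only between points with the same image under $\pi$. So the negative variation on $J$ is at most $2\osc u(V)$, and the total variation on $J$ is at most $5\osc u(V)$. Each side of $J$ adds at most two jumps.
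\end{proof}

\section{Smallness}\label{sec:small}

\subsection{Sectors}

Fix a background state $\Ub$. Assume that the homogeneous polynomial $\det(xf^y_U-yf^x_U)(\Ub)$ is not identically zero and that its real roots $(x:y)$ are simple. Non-real roots are allowed.

Consider entropy solutions uniformly close to $\Ub$. Outside any fixed neighbourhood of the real roots, $U\mapsto\vec f(U)\cdot\vec n$ is uniformly bi-Lipschitz near $\Ub$. Since $\vec f(U)\cdot\vec n$ is Lipschitz in $\theta$ by \eqref{eq:polar}, $U$ is Lipschitz there. Then $(\vec f_U\cdot\vec n)U'=0$, so $U$ is locally constant. Only narrow sectors around the real roots remain.

Rotate coordinates so that $f^x_U(\Ub)$ is regular. As in \cite{er} put $V=f^x(U)$, $f(V)=f^y(U)$, $e(V)=\psi^x(U)$ and $q(V)=\psi^y(U)$. Then $e_V=\eta_U$ and $q_V=e_Vf_V$. It follows that $e_{VV}=\eta_{UU}(f^x_U)^{-1}$ is regular and that $e_{VV}f_V$ is symmetric. Let $\Peps$ be the closed ball of radius $\epsilon$ about $\Vb=f^x(\Ub)$.

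Each real root gives a \emph{field}: a simple eigenvalue $\lambda(V)$ of $f_V$ with eigenvector $r(V)$, both smooth near $\Vb$. The row $r^Te_{VV}$ is a nonzero left eigenvector for $\lambda$, so $e_{VV}rr\ne0$. When studying one field we replace $(e,q)$ by $(-e,-q)$ if necessary, so that $e_{VV}rr>0$. With $Q=q-\xi e$ we have
\begin{equation}
(f(V)-\xi V)_\xi+V=0, \label{eq:ss}
\end{equation}
together with $Q_\xi+e\le0$ in one of the halfplanes $\pm x>0$ and $Q_\xi+e\ge0$ in the other. We speak of \emph{forward} and \emph{backward solutions}, respectively. They are forward and backward profiles with $a(V)=V$.

\begin{definition}
A field is \emph{monotone at $\Vb$} if, in some neighbourhood of $\Vb$, $\lambda$ is weakly monotone along every integral curve of $r$. The direction of monotonicity may depend on the curve.
\end{definition}

Genuinely nonlinear and linearly degenerate fields are monotone.

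\subsection{Reduction to one variable}

Write $\lb=\lambda(\Vb)$ and $\rb=r(\Vb)$, scaled so that $e_{VV}(\Vb)\rb\,\rb=1$. Put
\[
u(V)=\big(e_V(V)-e_V(\Vb)\big)\rb
\]
and normalize $r$ by $u_Vr=1$. Complete $u$ to local coordinates $(u,z)$, centred at $\Vb$, with $z_Vr=0$. The integral curves of $r$ are the lines $z=\text{const}$.

The linear map
\begin{equation}
(X,\chi)\mapsto\big((f_V-\xi I)X-\chi\rb,\ u_VX\big) \label{eq:lin}
\end{equation}
is regular at $(\Vb,\lb)$, because $u_V(\Vb)$ is a left eigenvector for the simple eigenvalue $\lb$. By the implicit function theorem, the equations
\begin{equation}
f(\Gamma)-\xi\Gamma-W=g\,\rb,\qquad u(\Gamma)=u \label{eq:LS}
\end{equation}
have a locally unique smooth solution $\Gamma(u;\xi,W)\in\R^m$, $g(u;\xi,W)\in\R$. We use it for $|u|\le\delta$ and for $(\xi,W)$ in the ball $\Nx$ of radius $\delta$ about $(\lb,f(\Vb)-\lb\,\Vb)$. Here $\delta$ is small, and constants $C$ do not depend on it.

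Given $\delta$, we choose a short compact interval $I$ centred at $\lb$, and then a small $\epsilon$, so that $\lambda(\Peps)$ lies in the interior of $I$ and
\begin{equation}
V=\Gamma\big(u(V);\xi,f(V)-\xi V\big)\qquad(V\in\Peps,\ \xi\in I). \label{eq:onGamma}
\end{equation}
With $\Kx=\Peps$, a fibre consists of those points $\Gamma(u)\in\Peps$ at which $g(u)=0$.

Put $y=\lambda(\Gamma)-\xi$. Differentiating \eqref{eq:LS} in $u$ shows that \eqref{eq:lin} sends $(\Gamma_u-r,g_u)$ to $y\cdot(-r,0)$. At $(\Vb,\lb)$ the preimage of $(-r,0)$ is $(0,1)$. Hence there are smooth $X,\chi$ with
\begin{equation}
\Gamma_u=r(\Gamma)+yX,\qquad g_u=\chi y,\qquad \tfrac12\le\chi\le2,\qquad |z(\Gamma)_u|\le C|y|. \label{eq:Gu}
\end{equation}

Finally define
\[
E(u;\xi,W)=e_V(\Gamma)\big(f(\Gamma)-\xi\Gamma-W\big)-q(\Gamma)+\xi e(\Gamma).
\]
The derivative of the right-hand side with respect to $\Gamma$ is $g\,\rb^Te_{VV}=g\,u_V$. Therefore
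\begin{equation}
E_u=g,\qquad E_\xi=e(\Gamma)-e_V(\Gamma)\Gamma,\qquad E_W=-e_V(\Gamma), \label{eq:E}
\end{equation}
and $E=-Q$ where $g=0$.

\section{Monotone fields}

Suppose the field is monotone in the box $|u|,|z|\le\delta_0$. Take $\delta$ so small that $\Gamma$ has values in this box.

\begin{lemma}\label{lem:sign}
Let $\delta$ be small, and fix $(\xi,W)\in\Nx$. Suppose that $y$ has a zero but does not vanish identically. Then there is a sign $\sigma=\pm1$ with the following two properties. On every integral curve in the box that meets $\Gamma$, $\sigma\lambda$ is nondecreasing in $u$. The function $\sgn(\sigma y)$ is nondecreasing in $u$.
\end{lemma}

\begin{proof}
Let $k=\lambda_Vr$ and $d(z)=\lambda(\delta_0,z)-\lambda(-\delta_0,z)$. By \eqref{eq:Gu},
\begin{equation}
y_u=k(\Gamma)+by,\qquad b=\lambda_VX . \label{eq:yu}
\end{equation}
Let $Y=\max|y|>0$. Suppose $d$ vanishes at some $z_0=z(\Gamma(u_0))$. By monotonicity $k=0$ on the whole curve $z=z_0$, so
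\[
|k(\Gamma)|\le C|z(\Gamma)-z_0|\le C\delta Y .
\]
Then $|y_u|\le CY$. As $y$ has a zero, $Y\le C\delta Y$, which is false for small $\delta$.

So $d(z(\Gamma))$ has a constant sign $\sigma$. This gives the first property, and in particular $\sigma k(\Gamma)\ge0$. By \eqref{eq:yu}, $\sigma y\exp(-\int b\,du)$ is nondecreasing.
\end{proof}

\begin{lemma}\label{lem:F}
Property (F) holds, and each resonant fibre lies on one integral curve.
\end{lemma}

\begin{proof}
If $y$ has no zero, $g$ is strictly monotone and the fibre has at most one point. If $y\equiv0$, the fibre is resonant and $\Gamma$ is an integral curve.

In the remaining case Lemma \ref{lem:sign} and \eqref{eq:Gu} show that $Z=\{y=0\}$ is a point or an interval. The function $\sigma g$ is strictly decreasing to the left of $Z$, constant on $Z$, and strictly increasing to the right. If $g=0$ on $Z$, the fibre lies in $\Gamma(Z)$, where $y=0$ and $z$ is constant. Otherwise $g$ has at most one zero on each side of $Z$. If there are two, call them $u^\pm$, with $\pm y(u^\pm)>0$. Then $\sigma(u^+-u^-)>0$ and $\sigma g<0$ between them. So $E(u^+)<E(u^-)$, and $Q$ is larger at $u^+$.
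\end{proof}

A \emph{fan} from $V^-$ to $V^+$, where $\lambda(V^-)\le\lambda(V^+)$, is a solution with values on one integral curve that equals $V^-$ for $\xi<\lambda(V^-)$, equals $V^+$ for $\xi>\lambda(V^+)$, and satisfies $\lambda(V(\xi))=\xi$ in between. Constants, simple waves and contact discontinuities are fans. Since $\lambda$ is monotone on the curve, $V^\pm$ determine the fan except at countably many $\xi$.

\begin{theorem}\label{th:mono}
Suppose every field is monotone at $\Vb$. There are $\epsilon_0,C>0$ so that every steady and self-similar entropy solution with $\|U-\Ub\|_{L^\infty}\le\epsilon_0$ satisfies
\[
\TV U\le C\osc U .
\]
Each forward sector contains either a single fan, or a single shock with $\lambda(V^-)>\xi>\lambda(V^+)$. The same holds for solutions defined only in $x>0$ or only in $x<0$.
\end{theorem}

\begin{proof}
It suffices to treat one sector $\xi\in I$.

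1. Let $\xi_1,\xi_2\in I$, $V_i\in\Fx(\xi_i)$ and $u_i=u(V_i)$. By \eqref{eq:W},
\[
f(V_2)-\xi_1V_2-W(\xi_1)=\int_{\xi_1}^{\xi_2}\big(V_2-V(\xi)\big)\,d\xi .
\]
Apply \eqref{eq:onGamma} to $V_2$ and $\xi_1$. Since $\Gamma$ is Lipschitz in $W$,
\begin{equation}
\big|V_2-\Gamma(u_2;\xi_1,W(\xi_1))\big|\le C\,|\xi_2-\xi_1|\,\sup_I|V_2-V| . \label{eq:near}
\end{equation}

2. Now let $\xi_1\neq\xi_2$ be in $\Rx$, and consider $y=y(\cdot\,;\xi_1,W(\xi_1))$. Then $y(u_1)=0$. Since $\lambda(V_2)=\xi_2$, \eqref{eq:near} gives
\[
y(u_2)=(\xi_2-\xi_1)\big(1+O(\epsilon)\big).
\]
For small $\epsilon$, Lemma \ref{lem:sign} therefore applies, with a sign $\sigma(\xi_1)$, and
\[
\sigma(\xi_1)(u_2-u_1)(\xi_2-\xi_1)>0 .
\]
Exchanging the indices shows $\sigma(\xi_1)=\sigma(\xi_2)$. So (O) holds for $u$ or for $-u$, and Lemma \ref{lem:var} gives $\TV u(V)\le C\osc V$.

3. Taking $V_i=V(\xi_i)$ in \eqref{eq:near}, with arbitrary $\xi_i\in I$, we get
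\[
|V_2-V_1|\le C|u_2-u_1|+C|\xi_2-\xi_1|\osc V .
\]
Hence $\TV V\le C\osc V$.

4. Let the sector be forward. If $\Rx=\emptyset$, then $V$ is not constant, because $\lambda(\Peps)\subset I$; by Lemma \ref{lem:struct}(b) it is a single shock. If $\Rx\ne\emptyset$, Lemma \ref{lem:struct}(c) shows that all jumps stay within resonant fibres, so $z(V)$ has no jumps. By \eqref{eq:ss} the diffuse part of $DV$ lies in the kernel of $f_V-\xi I$, hence is parallel to $r$. So $z(V)$ is constant, and by Lemma \ref{lem:struct} $V$ is a fan.
\end{proof}

\section{Non-monotone fields}

We write $e(V|V')=e(V)-e(V')-e_V(V')(V-V')$ for the relative entropy.

\begin{theorem}\label{th:osc}
Suppose a field is not monotone at $\Vb$. Then for every $\epsilon>0$ there is a backward solution $V:\R\to\Peps$ with infinitely many jumps whose sizes are bounded away from zero. It is constant on each side of a short interval near $\lb$.
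\end{theorem}

\begin{proof}
All states below are within $C\delta$ of $\Vb$, and $\delta$ may be taken as small as we like.

1. There are an integral curve $z=z_0$ and points $u_1<u_2<u_3$ on it, arbitrarily close to $\Vb$, such that $\lambda$ at $u_2$ is strictly above, or strictly below, its values at both $u_1$ and $u_3$. The change $(f,q,\xi)\to(-f,-q,-\xi)$ preserves backward solutions, so we may assume it is above. Choose $u_2$ so that $\lambda$ attains its maximum $M$ over $[u_1,u_3]$ there, and let $V_*$ be the corresponding state. Then $y_0(u)=\lambda(u,z_0)-M$ is nonpositive on $[u_1,u_3]$ and negative at both ends.

Take $\xi=M$ and $W=f(V_*)-MV_*$, so that $\Gamma(u_2)=V_*$ and $g(u_2)=0$. For $u>u_2$, \eqref{eq:Gu} gives $|y-y_0|(u)\le C\int_{u_2}^u|y|$. For small $\delta$ it follows that
\[
\int_{u_2}^u|y-y_0|\le\frac18\int_{u_2}^u|y_0|,\qquad
g(u)=\int_{u_2}^u\chi y\le-\frac14\int_{u_2}^u|y_0| .
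\]
The side $u<u_2$ is symmetric. Thus $E$ is nondecreasing on $J_0=[u_1,u_2]$ and nonincreasing on $J_1=[u_2,u_3]$, and
\begin{equation}
E(u_1)<E(u_2),\qquad E(u_3)<E(u_2). \label{eq:ends}
\end{equation}

2. Let $E_i(\xi,W)=\max_{J_i}E$ for $i=0,1$, and consider $W=f(V_*)-\xi V_*+\kappa\rb$. By \eqref{eq:LS}, the parameter $\kappa$ leaves $\Gamma$ unchanged and adds $-\kappa u$ and a constant to $E$. So for $\xi=M$ and a small $\kappa_0>0$, \eqref{eq:ends} holds for all $|\kappa|\le\kappa_0$, and $\pm(E_0-E_1)>0$ at $\kappa=\pm\kappa_0$.

These strict inequalities persist at some $\xi_0$ slightly below $M$. The intermediate value theorem gives a $\kappa$, and hence a $W_0$, with $E_0=E_1$ at $(\xi_0,W_0)$. There $E_{uu}(u_2)=\chi(M-\xi_0)>0$, so $u_2$ is not a local maximum. Hence
\begin{equation}
E_0=E_1>\max\{E(u_1),E(u_2),E(u_3)\}\qquad\text{at }(\xi_0,W_0). \label{eq:hills}
\end{equation}
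By continuity there are a neighbourhood $\Nx_0\subset\Nx$ of $(\xi_0,W_0)$ and a $d>0$ such that, for parameters in $\Nx_0$, every maximizer of $E$ on $J_0$ or $J_1$ has distance at least $d$ from $u_1,u_2,u_3$. In particular $g=0$ at every maximizer.

3. Let $D_0=0$, and let $D_1,D_2,\dots$ be positive with small sum. We construct $(\xi_n,W_n)\in\Nx_0$ at which $E_{1-i}-E_i=D_n$, where $i=n\bmod2$. Given $(\xi_n,W_n)$, let $w_n$ maximize $E$ on $J_i$, and put $V_n=\Gamma(w_n;\xi_n,W_n)$.

Increase $\xi$ from $\xi_n$, keeping $W=f(V_n)-\xi V_n$. Then $\Gamma(w_n)$ remains equal to $V_n$, and by \eqref{eq:E}
\[
\frac{d}{d\xi}\big(E(u)-E(w_n)\big)=-e\big(V_n|\Gamma(u)\big)\le-\frac14(u-w_n)^2 .
\]
The inequality holds because $\Gamma_u=\rb+O(\delta)$ and $e_{VV}(\Vb)\rb\,\rb=1$. So $w_n$ stays a maximizer on $J_i$, while $E_{1-i}-E_i$ decreases at rate at least $d^2/4$. It reaches $-D_{n+1}$ at a point $(\xi_{n+1},W_{n+1})$ with
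\[
0<\xi_{n+1}-\xi_n\le4(D_n+D_{n+1})/d^2 .
\]
If $\sum D_n$ is small enough, the whole path stays in $\Nx_0$.

4. Let $\xi_\infty=\lim\xi_n$, and let $V_\infty$ be a limit point of $(V_n)$. Define $V=V_n$ on $\boi{\xi_n}{\xi_{n+1}}$, $V=V_0$ for $\xi<\xi_0$, and $V=V_\infty$ for $\xi>\xi_\infty$. Then $f(V)-\xi V$ is Lipschitz with derivative $-V$. The function $Q+\int e(V)\,d\xi$ is constant between jumps, increases by $D_n$ at $\xi_n$, and is continuous at $\xi_\infty$. So $V$ is a backward solution. Its jumps satisfy $|u(V_{n+1})-u(V_n)|\ge2d$.
\end{proof}

\begin{remark}\label{rem:scalar}
For a scalar law with $f\in C^1$ and $e=V^2/2$ no smallness is needed. One takes $\Gamma(u)=u$, $g=f(u)-\xi u-W$ and $y=g_u$, and all error terms vanish. If $f_V$ is monotone on a compact interval $\Kx$, the proof of Lemma \ref{lem:F} gives (F) for any $I$, and (O) is immediate for $u=V$ or $u=-V$. If $f_V$ is not monotone on $\Kx$, the proof of Theorem \ref{th:osc} gives a backward solution of infinite variation with values in $\Kx$. It is constant on each side of an interval that lies arbitrarily close to a value of $f_V$ on $\Kx$.
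\end{remark}

\section{Riemann problems}

In this section $f_V(\Vb)$ has $m$ distinct real eigenvalues and $e_{VV}$ is positive definite. This covers every strictly hyperbolic 1-d system with a uniformly convex entropy: take $f^x(U)=U$ and read $x$ as time.

We use the following result of Bianchini and Bressan \cite[Theorem 1 and Section 14]{bb}. For $V^\pm$ near $\Vb$, the Riemann problem has a self-similar vanishing viscosity solution with total variation at most $C|V^+-V^-|$. It satisfies the inequality for every convex entropy. Its jumps satisfy Liu's condition: along the shock curve from the left state to the right state, the shock speed is nowhere below its final value.

\begin{theorem}\label{th:riemann}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every field is monotone at $\Vb$.
\item[(b)] For some $\epsilon>0$, every steady and self-similar entropy solution in the plane with $V\in\Peps$ is $\BV$.
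\item[(c)] For some $\epsilon>0$, every Riemann problem has at most one forward solution with values in $\Peps$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Theorem \ref{th:mono} shows that (a) implies (b). If (a) fails, use the solution of Theorem \ref{th:osc} in $x<0$. It is constant near each half of the vertical axis. Continue it to $x>0$ by the vanishing viscosity solution with these two states as data. So (b) fails.

2. Assume (a). For the field $\alpha\in\{1,\dots,m\}$, let $R^\alpha(V,s)$ and $S^\alpha(V,s)$ be the integral curve and the shock curve through $V$, with the increment of the corresponding $u$ as parameter $s$. Both are smooth, and tangent to $r^\alpha(V)$ at $s=0$. Put
\[
\Psi^\alpha(V,s)=\begin{cases}R^\alpha(V,s)&\text{if }\lambda^\alpha(R^\alpha(V,s))\ge\lambda^\alpha(V),\\
S^\alpha(V,s)&\text{if }\lambda^\alpha(R^\alpha(V,s))\le\lambda^\alpha(V).\end{cases}
\]
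In case of equality, $\lambda^\alpha$ is constant along the arc, and so is $f-\lambda^\alpha V$. The two definitions then agree, and the jump has speed $\lambda^\alpha(V)$. Thus $\Psi^\alpha$ is glued continuously from two smooth maps with the same derivative at $(\Vb,0)$. It follows that $\Psi^\alpha(V,s)-V-s\rb^\alpha$ has arbitrarily small Lipschitz constant near $(\Vb,0)$.

By Theorem \ref{th:mono} a forward solution consists of $m$ waves between constant states $V_0,\dots,V_m$. Let $s_\alpha$ be the increment of $u$ across the $\alpha$-wave. A fan belongs to the first case above. For a shock, $y>0$ on the left and $y<0$ on the right, so $\sigma s_\alpha<0$ in Lemma \ref{lem:sign}. That lemma puts the shock in the second case. The inequality there is strict, since the shock speed is not $\lambda^\alpha(V_{\alpha-1})$. Hence $V_\alpha=\Psi^\alpha(V_{\alpha-1},s_\alpha)$, and the wave is determined by $V_{\alpha-1}$ and $s_\alpha$.

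For fixed $V_0$, the map $(s_1,\dots,s_m)\mapsto V_m$ is a small Lipschitz perturbation of $V_0+\sum s_\alpha\rb^\alpha$. So it is injective, which proves (c).

3. Suppose (a) fails. At the point $(\xi_0,W_0)$ of \eqref{eq:hills}, maximizers in $J_0$ and $J_1$ give two states $V^-,V^+$ in one fibre with equal $Q$. The jump between them at $\xi_0$ is a forward solution. We show that it violates Liu's condition, and so differs from the vanishing viscosity solution.

Let $S(s)$, $0\le s\le1$, be the shock curve from $V^-$ to $V^+$, with speed $\hat\lambda(s)$. The Rankine--Hugoniot condition gives Lax's identity \cite{lax}
\[
\frac d{ds}\big([q]-\hat\lambda[e]\big)=\hat\lambda_s\,e(V^-|S),
\]
where brackets denote the jump from $V^-$ to $S(s)$. Integrating by parts,
\[
0=\int_0^1\big(\hat\lambda(1)-\hat\lambda(s)\big)\,e_{VV}(S)\,S_s\,(S-V^-)\,ds .
\]
The factor $e_{VV}S_s(S-V^-)$ is positive for $s>0$. Liu's condition would therefore force $\hat\lambda\equiv\xi_0$. Then all $S(s)$ lie in one fibre, so $g=0$ and $E$ is constant between the two maximizers. This contradicts \eqref{eq:hills}, so (c) fails.
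\end{proof}

\section{Euler equations}\label{sec:euler}

From here on there is no smallness assumption.

\subsection{Gas laws}

We treat two cases together. The enthalpy is denoted by $h$, and $B=\frac12|\vec v|^2+h$.
\begin{itemize}
\item[(I)] \emph{Isentropic flow.} The function $p(\tau)$ is $C^1$, decreasing and strictly convex, and maps $\boi0\infty$ onto $\boi0\infty$. Here $h_\tau=\tau p_\tau$. Mass and momentum are conserved, and $\dv(\rho B\vec v)\le0$.
\item[(II)] \emph{Full Euler flow.} The functions $p,h$ of $\tau>0$ and the specific entropy $s\in\R$ are smooth, and $dh=T\,ds+\tau\,dp$ with $T>0$. We assume the Bethe--Weyl conditions $p_\tau<0$, $p_{\tau\tau}>0$, $p_s>0$, and that $p$ has range $\boi0\infty$ on every line $\tau=\text{const}$ or $s=\text{const}$. Mass and momentum are conserved, $\dv(\rho B\vec v)=0$, and $\dv(\rho s\vec v)\ge0$.
\end{itemize}
Polytropic gases satisfy (II). For isentropic flows with $\tau$ in a compact subset of $\boi0\infty$, the condition on the range of $p$ is no restriction: add a constant to $p$ and modify it outside an interval containing that subset.

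Vacuum is allowed; there we set $\rho$, $p$, $\vec v$ and all fluxes to zero. An \emph{entropy solution} is a measurable state depending on $\theta$ whose fluxes are integrable on the circle and satisfy the relations above.

\subsection{Streams}

Write $\vec v=L\vec t+N\vec n$, $j=\rho N$ and $P=\rho N^2+p$. By \eqref{eq:polar}, conservation of mass and momentum is equivalent to (compare \cite{roberts})
\begin{equation}
j'=-\rho L,\qquad (jL)'=\rho(N^2-L^2),\qquad P'=-2jL . \label{eq:euler}
\end{equation}
So $j$, $jL$ and $P$ are absolutely continuous. The remaining conditions are $(jB)'+\rho LB\le0$ in case (I), and $(jB)'+\rho LB=0$, $(js)'+\rho Ls\ge0$ in case (II).

\begin{definition}
A \emph{stream} is a component of the open set $\{j\ne0\}$. A \emph{gap} is a component of $\{j=0\}$; it may be a single point.
\end{definition}

When studying one stream we assume $j>0$, which can be arranged by a reflection. The gas then moves towards increasing $\theta$. Put $\mu=j^2$, so that $P=\mu\tau+p$.

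The state is locally confined to compact sets away from vacuum. Indeed, $L=(jL)/j$ is continuous and $\tau\le P/\mu$. In case (II), $js$ is the sum of a monotone and a continuous function, so $s$ is locally bounded. In both cases $p\le P$ then bounds $\tau$ from below.

Hence $j,L,P$ are locally Lipschitz in the stream, and we may divide test functions by $j$. Using $j'=-\rho L$ we obtain
\begin{equation}
L'=N=j\tau,\qquad\begin{cases}B'\le0&\text{in case (I)},\\ B'=0,\ \ s'\ge0&\text{in case (II)}.\end{cases} \label{eq:L}
\end{equation}
In particular $L$ is strictly increasing, so a stream cannot be the whole circle. It is an arc $\boi{\theta_0}{\theta_1}$ with $j=0$ at both \emph{edges}. Since $j'=-\rho L$, $L$ changes sign at exactly one point $\theta_*$ of the arc. We call $\boi{\theta_0}{\theta_*}$, where $L<0$, the \emph{incoming half}, and $\boi{\theta_*}{\theta_1}$ the \emph{outgoing half}.

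\subsection{Change to $\mu$}

We have $\mu'=-2jL/\tau$. So $\mu$ is a locally bi-Lipschitz map of each half onto $\boi0{\mu_*}$, where $\mu_*=\mu(\theta_*)$. It increases on the incoming half and decreases on the outgoing half. We use the notation of Section \ref{sec:profiles}, on compact subintervals of $\boi0{\mu_*}$, with $\xi=\mu$, $\lambda=-p_\tau$ and
\[
\begin{array}{lllll}
\text{(I)}&V=\tau,&a=\tau,&f=-p,&Q=-h-\mu\tau^2/2,\\[2pt]
\text{(II)}&V=(\tau,s),&a=(\tau,\tau^2/2),&f=-(p,h),&Q=s.
\end{array}
\]
If $c$ is the sound speed, then $\lambda-\mu=\rho^2(c^2-N^2)$, so resonance means $N=c$. Up to sign, $\det F_V$ is $\lambda-\mu$ in case (I) and $T(\lambda-\mu)$ in case (II).

\begin{lemma}\label{lem:mu}
As a function of $\mu$, $V$ is a backward profile on the incoming half and a forward profile on the outgoing half. As $\theta$ increases through $\theta_*$, $F$ is continuous and $Q$ cannot jump down.

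In case (I) the two profiles are a backward and a forward solution of the scalar equation \eqref{eq:ss} with $f=-p$ and $(e,q)=(\tau^2/2,-h)$.

The flow is recovered from
\begin{equation}
N=\sqrt\mu\,\tau,\qquad L=\pm\Big(\int_\mu^{\mu_*}\tau^2\,d\nu\Big)^{1/2},\qquad
\theta=\theta_*+\int_\mu^{\mu_*}\frac{\tau}{2\sqrt\nu\,L}\,d\nu, \label{eq:recover}
\end{equation}
with $-$ on the incoming and $+$ on the outgoing half.
\end{lemma}

\begin{proof}
Dividing $P'=-2jL$ and $(L^2)'=2jL\tau$ by $\mu'$ gives
\begin{equation}
P_\mu=\tau,\qquad (L^2)_\mu=-\tau^2. \label{eq:Pmu}
\end{equation}
The second identity and the formula for $\mu'$ give \eqref{eq:recover}. Since $P=p+\mu\tau$ and $B=L^2/2+\mu\tau^2/2+h$, we get
\[
(-p-\mu\tau)_\mu+\tau=0,\qquad (-h-\mu\tau^2/2)_\mu+\tau^2/2=-B_\mu .
\]
The remaining claims follow from \eqref{eq:L}, the sign of $\mu'$, and continuity of $P$ and $L$.
\end{proof}

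\begin{remark}\label{rem:converse}
In case (I) the calculation can be reversed. Take a backward and a forward scalar solution on $\boi0{\mu_*}$, locally bounded above and away from zero. Suppose they have positive finite limits at $\mu_*$ that satisfy the conditions on $F$ and $Q$. Then \eqref{eq:recover} defines a flow with $j'=-\rho L$, $L'=N$, $P'=-2jL$ and $B'\le0$. These imply \eqref{eq:euler} and the entropy inequality on the open range of $\theta$.

Convexity of $p$ has not been used in this section, and the range of $p$ was needed only for the local bounds.
\end{remark}

\section{Waves in a stream}

\subsection{Shocks}

In case (II) the next lemma is the classical argument of Weyl \cite{weyl}; see also \cite{cf}.

\begin{lemma}\label{lem:weyl}
Property (F) holds, and resonant fibres are single points. In a fibre with two points, the one with $\lambda>\mu$ has the smaller $\tau$.
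\end{lemma}

\begin{proof}
In case (I), $\lambda$ is strictly decreasing in $\tau$, and Remark \ref{rem:scalar} applies.

In case (II), fix $\mu$ and $P$. The equation $p(\tau,s)=P-\mu\tau$ defines $s=s(\tau)$ on $\boi0{P/\mu}$. A fibre is contained in a level set of $b=h+\mu\tau^2/2$ on this curve. Along the curve,
\[
\frac{ds}{d\tau}=\frac{\lambda-\mu}{p_s},\qquad\frac{db}{d\tau}=T\frac{ds}{d\tau},
\]
and $d^2s/d\tau^2=-p_{\tau\tau}/p_s<0$ at any critical point. So $s$ and $b$ are either strictly monotone with no critical point, or strictly increasing and then strictly decreasing with a single common critical point.

It remains to show that $s(\tau_1)>s(\tau_2)$ if $\tau_1<\tau_2$ and $b(\tau_1)=b(\tau_2)$. If not, there is a $\tau_3\ge\tau_1$ on the increasing branch with $s(\tau_3)=s(\tau_2)$. Case (I), applied to the isentrope through these two states, gives $b(\tau_2)>b(\tau_3)$. But $b(\tau_3)\ge b(\tau_1)$, a contradiction.
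\end{proof}

\subsection{Compression and expansion}

\begin{lemma}\label{lem:waves}
On the incoming half, $\tau$ is nonincreasing in $\theta$. The rest of the stream, including the ray $\theta_*$, contains at most one wave. This is either a shock, across which $\tau$ drops, or an \emph{expansion fan}, in which the state is continuous, $N=c$, and $\tau$ increases.
\end{lemma}

\begin{proof}
Resonant fibres are points, so by Lemma \ref{lem:struct}(a) $V$ is continuous at every point of $\Rx$.

1. We claim that the restriction of $\tau$ to $\Rx$ is strictly decreasing in $\mu$ near each $\mu_0\in\Rx$. In case (I) this follows from $\mu=\lambda(\tau)$. In case (II), let $\mu_1<\mu_2$ in $\Rx$ tend to $\mu_0$, and let $\Delta$ denote differences between them. From $P_\mu=\tau$ and continuity at $\mu_0$,
\[
\Delta p+\mu_1\Delta\tau=o(\Delta\mu).
\]
At $V(\mu_0)$ we have $p_\tau+\mu_0=0$ and $p_s>0$, so $\Delta s=o(\Delta\mu+|\Delta\tau|)$. Therefore
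\[
\Delta\mu=\Delta\lambda=-p_{\tau\tau}\Delta\tau+o(\Delta\mu+|\Delta\tau|),
\]
which proves the claim.

2. Suppose the profile is backward, or forward without a shock. By Lemmas \ref{lem:struct}(b) and \ref{lem:weyl}, $\tau$ is nonincreasing in $\mu$ on the closure of each component of the complement of $\Rx$. To compare two nearby points with resonant points between them, pass through the first and the last of those resonant points and use step 1. This shows that $\tau$ is locally nonincreasing in $\mu$, hence nonincreasing.

This proves the claim on the incoming half. With Lemma \ref{lem:struct}(b,c) it also shows that the open outgoing half is constant except for one shock or one expansion fan.

3. The functions $\tau$ and $s$ are monotone on each half, so the state has one-sided limits at $\theta_*$. If these differ, Lemmas \ref{lem:mu} and \ref{lem:weyl} show that $\tau$ drops and that $\lambda>\mu_*$ on the outgoing side. But a forward profile with a shock or a resonant point has $\lambda\le\mu$ for all larger $\mu$. So in this case the outgoing half is constant.
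\end{proof}

In particular the state is locally $\BV$ in the stream. From $N=j\tau$, $L'=N$, $j'=-L/\tau$ and $P'=\tau\mu'$ we get the following identities of measures in $\theta$:
\begin{equation}
D\vec v=j\,\vec n\,D\tau,\qquad Dp=-\mu\,D\tau. \label{eq:Dv}
\end{equation}

\subsection{Edges and width}

\begin{lemma}\label{lem:width}
In a stream, $\rho$, $p$ and $\vec v$ are bounded. At both edges $N\to0$ and $P-p\to0$. The width $\theta_1-\theta_0$ exceeds $\pi/2$, and it exceeds $\pi$ if there is an expansion fan.
\end{lemma}

\begin{proof}
The density is bounded by Lemma \ref{lem:waves} and the local bounds, and $p\le P$.

Let $\beta\in\boi0\pi$ be the angle from $\vec t$ to $\vec v$, so that $\cot\beta=L/N$. Then $\varphi=\theta+\beta$ is the direction of $\vec v$. By \eqref{eq:Dv}, the diffuse part of $D\varphi$ is $jL/|\vec v|^2$ times that of $D\tau$. At a jump $L$ is continuous, and $\partial\beta/\partial N=L/|\vec v|^2$. So $D\varphi$ has the sign of $L\,D\tau$.

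By Lemma \ref{lem:waves}, $\varphi$ is therefore nondecreasing, except at a possible shock in the open outgoing half. There it drops by less than $\pi/2$, since $\beta\in\boi0{\pi/2}$ on both sides. Across an expansion fan it strictly increases.

As $\varphi$ is bounded, $\beta$ has limits at both edges. We have
\[
(\log j)'=-\cot\beta,\qquad(\log|L|)'=\tan\beta .
\]
Since $j\to0$ at the edges, $\cot\beta$ is unbounded near each of them. Hence $\beta\to\pi$ at $\theta_0$ and $\beta\to0$ at $\theta_1$. The second equation now shows that $L$ is bounded. So $N=L\tan\beta\to0$ and $P-p=\rho N^2\to0$. Finally,
\begin{equation}
\theta_1-\theta_0=\pi+\varphi(\theta_1-)-\varphi(\theta_0+), \label{eq:width}
\end{equation}
which gives both bounds on the width.
\end{proof}

\section{Global structure}

The use of turning angles to count contact discontinuities appears, for polytropic gas, in \cite{roberts}.

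\begin{theorem}\label{th:global}
Assume (I) or (II). Every steady and self-similar entropy solution has the following properties.
\begin{enumerate}
\item[(a)] There are at most three streams, each as described in Lemmas \ref{lem:waves} and \ref{lem:width}. At most one contains an expansion fan, and none does if there are three.
\item[(b)] The interior of a gap is vacuum, or gas at rest at constant pressure. The pressure is continuous across every edge.
\item[(c)] The pressure is nondecreasing on one arc of the circle and nonincreasing on the complementary arc. Moreover
\[
\TV p=2\osc p<\infty,\qquad\TV v^i\le11\osc v^i<\infty\quad(i=x,y).
\]
\item[(d)] In case (I), $\TV\rho=2\osc\rho<\infty$, so $U\in\BV$. In case (II), $\rho$ is $\BV$ on each stream.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The widths in Lemma \ref{lem:width} have sum at most $2\pi$.

(b) In a gap $j=0$. By \eqref{eq:euler}, $\rho L=0$ a.e.\ and $p=P$ is constant. Continuity of $p$ at the edges follows from continuity of $P$ and Lemma \ref{lem:width}.

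(c) We may assume there is a stream. Cut the circle at one point of each gap. If a stream has an expansion fan, cut also at its point $\theta_*$, where the state is then continuous. By (a) this produces at most three arcs. On each of them $p$ is monotone, by Lemma \ref{lem:waves} and \eqref{eq:Dv}, and $p$ is continuous at the cuts. Among three arcs, two adjacent ones have the same direction of monotonicity and can be merged. This proves the claims on $p$.

Each of the original arcs meets the streams in one interval, on which $jD\tau$ has one sign. A component of $\vec n$ changes sign twice on the circle. By \eqref{eq:Dv}, the streams therefore split into at most five intervals on which $v^i$ is monotone, with no jump of $v^i$ at the division points. In addition there are at most six jumps at edges, and $\vec v=0$ in the gaps.

(d) In case (I), $\rho$ is a continuous increasing function of $p\ge0$. In case (II), $\rho$ is bounded and monotone on each half of each stream.
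\end{proof}

\begin{remark}
Statement (d) cannot be improved in case (II), since gas at rest at constant pressure is a solution for any density distribution.
\end{remark}

\section{Isentropic Euler}

\subsection{All solutions}

For $\tau>0$ define the affine function $\ell_\tau(\mu)=p(\tau)+\mu\tau$.

\begin{definition}\label{def:model}
Choose $\mu_*>0$ and functions $P_-,P_+$ of $\mu>0$ of the form
\[
P_-=\min_{\tau\in K}\ell_\tau,\qquad\qquad P_+=\min_{\tau\in J}\ell_\tau\quad\text{or}\quad P_+=\max(\ell_{\tau_1},\ell_{\tau_2}).
\]
Here $K$ is any nonempty relatively closed subset of $\boi0\infty$, and $J$ is a point or a relatively closed subinterval of $\boi0\infty$. Let $\tau_\pm=dP_\pm/d\mu$, and require
\begin{equation}
P_+(\mu_*)=P_-(\mu_*),\qquad\tau_+(\mu_*-)\le\tau_-(\mu_*-). \label{eq:match}
\end{equation}
Insert $\tau_-$ for the incoming half and $\tau_+$ for the outgoing half in \eqref{eq:recover}. If the range of $\theta$ has length at most $2\pi$, we call the resulting flow, and its mirror images, a \emph{model stream}. Its \emph{edge pressures} are $P_\pm(0+)$.
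\end{definition}

\begin{theorem}\label{th:class}
Assume (I). The steady and self-similar entropy solutions are exactly the following flows:
\begin{itemize}
\item vacuum, or gas at rest with constant density;
\item one, two or three model streams on disjoint open arcs, whose edge pressures agree across each gap, with each gap filled by gas at rest at that pressure (by vacuum if the pressure is zero).
\end{itemize}
\end{theorem}

\begin{proof}
1. Consider a stream of an entropy solution. On each half, $P_\mu=\tau$ and $P(\mu)=\ell_{\tau(\mu)}(\mu)$. If $\tau$ is nonincreasing in $\mu$, then $P$ is concave and each $\ell_{\tau(\mu)}$ is a supporting line. So $P$ is the minimum of $\ell_\tau$ over the relative closure of the range of $\tau$. By Lemma \ref{lem:waves} this applies to the incoming half. It also applies to an outgoing half without a shock, where the range is a point or an interval. An outgoing half with a shock has $P=\max(\ell_{\tau_1},\ell_{\tau_2})$.

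Lemmas \ref{lem:mu} and \ref{lem:waves} give \eqref{eq:match}, and Theorem \ref{th:global} gives the arrangement of the streams.

2. Conversely, take the data of Definition \ref{def:model}. The minima are attained, because $\ell_\tau(\mu)\to\infty$ as $\tau\to0$ or $\tau\to\infty$, locally uniformly in $\mu>0$. Where $P_\pm$ is differentiable, its derivative is the optimal $\tau$. So $\tau_\pm$ is monotone and locally confined to compact subsets of $\boi0\infty$, and $P_\pm=p(\tau_\pm)+\mu\tau_\pm$. Thus $\tau_\pm$ solves the scalar equation.

By the chain rule, the diffuse part of $Q_\mu+\tau^2/2$ is $\tau$ times that of $F_\mu+\tau$, so it vanishes. By Lemma \ref{lem:weyl}, $Q$ jumps up where $\tau$ jumps down, and vice versa. Now $\tau_-$ can only jump down. The function $\tau_+$ is either continuous, by strict convexity, or has one upward jump. So $\tau_-$ is a backward and $\tau_+$ a forward solution. By \eqref{eq:match} and Remark \ref{rem:converse}, a model stream is an entropy solution on its open arc.

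3. The proof of Lemma \ref{lem:width} applies to a model stream. So $\rho$, $p$ and $\vec v$ are bounded, and $N\to0$ at the edges. The product $\rho h$ is bounded too, because $h=\tau p-\int_1^\tau p\,d\tau$ up to a constant. Hence all fluxes are bounded, $j$, $jL$ and $jB=N\rho B$ tend to zero at the edges, and $P$ tends to the edge pressure. The differentiated quantities in \eqref{eq:euler} and in the entropy inequality are therefore continuous across the edges. So these relations hold on the whole circle.
\end{proof}

\subsection{Examples}

\emph{Incoming waves.} For large $\mu_*$, the intervals contained in a compact set $K$ give compression fans, and the bounded components of $\R\setminus K$ give shocks. Any compact $K\subset\boi0\infty$ may be used, for example a Cantor set.

\emph{Three streams.} Let $\tau_1>\tau_2$, $K=\{\tau_1\}$ and $P_+=\max(\ell_{\tau_1},\ell_{\tau_2})$. Choose $\mu_*$ beyond the crossing of the two lines so that $L^2=\mu\tau_1\tau_2$ at the shock. Then $\tan\beta$ drops from $\sqrt{\tau_1/\tau_2}$ to $\sqrt{\tau_2/\tau_1}$ there. By \eqref{eq:width} the width is
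\[
\frac\pi2+2\arctan\sqrt{\tau_2/\tau_1}.
\]
So the bound $\pi/2$ is sharp. Now take $\tau_1\gg\tau_2\gg\tau_3$. Place in turn the streams for $(\tau_1,\tau_2)$ and $(\tau_2,\tau_3)$ and the mirror image of the stream for $(\tau_1,\tau_3)$. Their total width is close to $3\pi/2$, and the edge pressures match. Thus every law (I) admits a solution with three streams, three shocks and six contact discontinuities.

\emph{Vacuum.} For $p=\rho^\gamma$ with $\gamma>1$, the choice $K=J=\boi0\infty$ gives the complete Prandtl--Meyer flow
\[
L=A\sin k\theta,\qquad N=c=kA\cos k\theta,\qquad |\theta|<\frac{\pi}{2k},\qquad k^2=\frac{\gamma-1}{\gamma+1},
\]
with a constant $A>0$. For $\gamma\ge5/3$ it fits on the circle, and vacuum fills the rest.

\subsection{General pressure laws}

\begin{theorem}\label{th:iff}
Let $p$ be $C^1$ with $p_\tau<0$ on an open interval $\mathcal J\subset\boi0\infty$. The following are equivalent.
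\begin{enumerate}
\item[(a)] $p$ is convex or concave on $\mathcal J$, not necessarily strictly.
\item[(b)] Every steady and self-similar entropy solution of the isentropic Euler equations with bounded velocity, and with $\tau$ in a compact subset of $\mathcal J$, is $\BV$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark \ref{rem:converse}, Section \ref{sec:euler} applies to these solutions.

1. Assume (a), so that $\lambda=-p_\tau$ is monotone. By Remark \ref{rem:scalar} and Lemma \ref{lem:var}, $\TV\tau\le9\osc\tau$ on each half of each stream. Since $j$ and $L$ are Lipschitz in a stream and $N=j\tau$, the velocity is $\BV$ there too. In the interior of a gap the state is constant. So it suffices to bound the widths of the streams from below.

Let $\lambda_0>0$ be a lower bound for $\lambda$ on the range of the solution. If $\mu_*<\lambda_0$, then $\lambda>\mu$ throughout the stream, so by Lemma \ref{lem:struct}(b) $\tau$ is constant on each half. By \eqref{eq:recover} the width is $\pi$. If $\mu_*\ge\lambda_0$, then $|j|$ rises from $0$ to at least $\sqrt{\lambda_0}$, so the width is at least $\sqrt{\lambda_0}/\|\rho\vec v\|_{L^\infty}$.

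2. If (a) fails, $\lambda$ is not monotone on some compact interval in $\mathcal J$. Remark \ref{rem:scalar} gives a backward scalar solution $\tau_-$ of infinite variation with values in that interval. Let $\tau_+$ be the Kru\v zkov solution \cite{kruzkov} of the scalar Riemann problem with the same left and right states. Since $\lambda>0$, there are $0<\mu_1<\mu_2$ so that both functions equal one constant $\tau_0$ for $\mu<\mu_1$, and both equal one constant for $\mu>\mu_2$.

For $\mu_*>\mu_2$, Remark \ref{rem:converse} turns $\tau_\pm$ into a stream. In the integral for $\theta$ in \eqref{eq:recover}, the part $\nu>\mu_2$ contributes at most $\pi/2$ to each half, and the part $\nu<\mu_2$ contributes $O\big((\mu_*-\mu_2)^{-1/2}\big)$. So the width is below $2\pi$ for large $\mu_*$. At both edges $j\to0$ and $P\to p(\tau_0)$. Filling the rest of the circle with gas at rest with $\tau=\tau_0$ gives a bounded entropy solution that is not $\BV$.
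\end{proof}

\begin{remark}
For smooth $p$ the counterexamples can also be made small. Let $\Ub$ have velocity $(\overline v,0)$ with $\overline v>c$. By the calculations in \cite[Section 18]{er}, the steady system is strictly hyperbolic and $e_{VV}$ is positive definite. For the two acoustic fields, $\lambda_Vr$ is a nonvanishing multiple of $p_{\tau\tau}$, and $\rho$ varies along $r$. So by Theorem \ref{th:riemann}, all solutions sufficiently close to $\Ub$ are $\BV$ if and only if $p$ is convex or concave near the background value of $\tau$.
\end{remark}

\subsection{Summary}

For a pressure law satisfying (I), the steady and self-similar entropy solutions of the isentropic Euler equations, of any size, have the following description.

1. They are bounded and $\BV$. Around the circle the density rises once and falls once.

2. The moving gas occupies at most three streams, each wider than $\pi/2$. Both numbers are sharp. Streams are separated by single rays, by gas at rest, or by vacuum.

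3. The incoming half of a stream carries only shocks and compression waves. They are encoded by a closed set of specific volumes.

4. The rest of a stream carries at most one wave, and the whole flow has at most one expansion fan.

5. Every arrangement of model streams with matching edge pressures is a solution.

If $p$ is neither convex nor concave in $\tau$, the entropy inequality does not imply $\BV$ regularity. We have not studied whether a stronger admissibility condition, such as Liu's, restores it.

\begin{thebibliography}{99}

\bibitem{afp} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{bb} S.~Bianchini and A.~Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, \emph{Ann. of Math.} 161 (2005), 223--342.

\bibitem{cf} R.~Courant and K.~O.~Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, 1948.

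\bibitem{dafermos} C.~M.~Dafermos, Wave fans are special, \emph{Acta Math. Appl. Sin. Engl. Ser.} 24 (2008), 369--374.

\bibitem{elling} V.~Elling, A possible counterexample to well posedness of entropy solutions and to Godunov scheme convergence, \emph{Math. Comp.} 75 (2006), 1721--1733.

\bibitem{er} V.~Elling and J.~Roberts, Steady and self-similar inviscid flow, arXiv:1104.0331.

\bibitem{er2} V.~Elling and J.~Roberts, Steady and self-similar solutions of non-strictly hyperbolic systems of conservation laws, arXiv:1305.0303.

\bibitem{glimm-etal} J.~Glimm, C.~Klingenberg, O.~McBryan, B.~Plohr, D.~Sharp and S.~Yaniv, Front tracking and two-dimensional Riemann problems, \emph{Adv. in Appl. Math.} 6 (1985), 259--290.

\bibitem{heibig} A.~Heibig, R\'egularit\'e des solutions du probl\`eme de Riemann, \emph{Comm. Partial Differential Equations} 15 (1990), 693--709.

\bibitem{hm} L.~F.~Henderson and R.~Menikoff, Triple-shock entropy theorem and its consequences, \emph{J. Fluid Mech.} 366 (1998), 179--210.

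\bibitem{kruzkov} S.~N.~Kru\v zkov, First order quasilinear equations in several independent variables, \emph{Math. USSR Sb.} 10 (1970), 217--243.

\bibitem{lax} P.~D.~Lax, Shock waves and entropy, in \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971, 603--634.

\bibitem{lefloch} P.~G.~LeFloch, \emph{Hyperbolic Systems of Conservation Laws: The Theory of Classical and Nonclassical Shock Waves}, Birkh\"auser, 2002.

\bibitem{psm} B.~J.~Plohr, S.~Schecter and D.~Marchesin, When do Riemann solutions consist of rarefactions, jumps, and constants?, arXiv:2605.21881.

\bibitem{roberts} J.~Roberts, Steady and self similar full Euler flow, arXiv:1211.3514.

\bibitem{wendroff} B.~Wendroff, The Riemann problem for materials with nonconvex equations of state I: Isentropic flow, \emph{J. Math. Anal. Appl.} 38 (1972), 454--466.

\bibitem{weyl} H.~Weyl, Shock waves in arbitrary fluids, \emph{Comm. Pure Appl. Math.} 2 (1949), 103--122.

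\end{thebibliography}

\end{document}
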